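\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}

\title[Hyperbolic embeddings with few sticks and small volumes]{Every graph has a hyperbolic embedding with boundedly many sticks per edge and nearly optimal volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The combinatorics of a graph can force complicated topology on all of its embeddings in $S^3$. Conway and Gordon \cite{CG} proved that no embedding of $K_7$ is free of non-trivial knots. Flapan \cite{Fl} then showed that large complete graphs force knots whose Conway coefficient $a_2$ is large, and Flapan, Mellor, and Naimi \cite{FMN} showed that they force links made of many such knots. Satellite knots, however, cannot be forced. Flapan and Howards \cite{FH} proved that any graph can be embedded so that each of its cycles is either unknotted or hyperbolic. Kent and Souto \cite[Theorem 6]{KS} obtained a stronger conclusion: in any closed orientable 3-manifold, a graph can be embedded so that all of its subgraphs without tree components have hyperbolic exteriors.

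Neither construction controls the size of the embedding or of its knots. The first uses Dehn fillings chosen after all of the cycles have been examined, and the second modifies the embedding once for every subgraph. Some complexity is unavoidable, since by Negami's theorem \cite{Ne} any straight-edge embedding of a large complete graph contains a composite knot. This raises two questions. Must the edges become more complicated as the graph grows? And how large must the volumes of the knots be? The results of \cite{Fl,FMN} do not even show that the volumes are unbounded, because twist knots have bounded volume and unbounded $a_2$.

In this paper we answer the first question in the negative, and we answer the second up to logarithmic factors. Theorem \ref{upper} gives a constant $C$ such that every graph has an embedding with \emph{at most $C$ straight sticks per edge} in which every subgraph without tree components is hyperbolic, and has \emph{volume at most $Ck\log(k+1)$} if it has $k$ edges. This holds in every closed orientable 3-manifold, with $C$ depending only on the manifold. Theorem \ref{lower} says that for large $n$, every embedding of $K_n$ in $S^3$ without satellite knots contains a hyperbolic knot of \emph{volume at least $n/(\log n)^5$}. Thus, among embeddings of $K_n$ satisfying the conclusion of Flapan and Howards, the least possible value of the largest volume of a knot is $n^{1+o(1)}$.

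For Theorem \ref{upper} we stack copies of a single fixed piece, in such a way that deleting edges only removes layers from the stack. This is in the spirit of Myers' tangles all of whose subtangles are hyperbolic \cite{My2}. For Theorem \ref{lower} we show that the knots in any embedding of $K_n$ have more distinct quantum invariants, modulo a power of $2$, than knots of small volume can supply.

We work in the piecewise linear category. Graphs are finite and may have loops and multiple edges.

\begin{definition}
A compact connected orientable 3-manifold with non-empty boundary is {\bf excellent} if it is irreducible and $\partial$-irreducible, is not a ball, and contains no essential annulus or torus. A graph in a 3-manifold is {\bf hyperbolic} if its exterior, the closure of the complement of a regular neighborhood, is excellent.
\end{definition}

By Thurston's Hyperbolization Theorem \cite{Th2}, an excellent manifold with its boundary tori removed has a complete hyperbolic metric of finite volume with totally geodesic boundary. The {\bf volume} of a hyperbolic graph is the volume of this metric on its exterior. For knots and links these are the usual notions. We use the following two results.

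\smallskip
\noindent{\bf Gluing Lemma} (Myers \cite[Lemma 2.1]{My}). {\it Let $X$ be a compact connected orientable 3-manifold with non-empty boundary. Let $X'$ be obtained by cutting $X$ along a compact, properly embedded, two-sided surface $F$ whose components have negative Euler characteristic. If every component of $X'$ is excellent, and the two copies of $F$ and the closure of their complement in $\partial X'$ are incompressible in $X'$, then $X$ is excellent.}
\smallskip

Since excellent manifolds have incompressible boundary, the last hypothesis holds whenever no boundary curve of a copy of $F$ bounds a disk in $\partial X'$.

\smallskip
\noindent{\bf Re-embedding Lemma} (Kent and Souto \cite[Lemma 9]{KS}; compare Kawauchi \cite{Ka}). {\it Let $X$ be a compact connected orientable 3-manifold with no boundary sphere. Let $\Delta\subseteq\Theta$ be non-empty graphs in $X$ without isolated vertices, each of which meets $\partial X$ exactly in its vertices of degree one. Then $\Theta$ can be re-embedded so that $\Delta$ is hyperbolic and, for every edge $e$ of $\Delta$, the ambient isotopy class of $\Theta-e$ is unchanged.}
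\smallskip

We first build the pieces that do not depend on the graph. Let $\Sigma$ be the pair of pants obtained from $[1,6]\times[-1,2]$ by removing the squares $(2,3)\times(0,1)$ and $(4,5)\times(0,1)$. In $\mathbb R^3$, with coordinates $(x,y,z)$, put
$$P=\Sigma\times[0,1],\qquad B=[-1,1]\times[0,1]^2,\qquad Q=P\cap B=\{1\}\times[0,1]^2.$$
Let $P'$ and $Q'$ be the reflections of $P$ and $Q$ in the plane $x=0$. Then $W=P'\cup B\cup P$ is a handlebody of genus four. Fix a point $p$ in the interior of $\Sigma$, and let $\sigma=\{p\}\times[0,1]$.

\begin{lemma}\label{tripod}
There is a polygonal arc $\alpha$ in $P$ from an interior point of $\sigma$ to the center of $Q$, otherwise disjoint from $\sigma\cup\partial P$, with the following property. If $\sigma^+$ and $\sigma^-$ are the parts of $\sigma$ above and below the endpoint of $\alpha$, then
$$Y=\alpha\cup\sigma,\qquad Y^+=\alpha\cup\sigma^+,\qquad Y^-=\alpha\cup\sigma^-$$
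are all hyperbolic in $P$.
\end{lemma}

\begin{proof}
Start with any such arc $\alpha$, and regard $Y$ as a graph with three edges. Apply the Re-embedding Lemma to $\Theta=Y$ three times, with $\Delta=Y^+$, $Y^-$, $Y$ in this order. Each step preserves the isotopy classes of the subgraphs treated before it. Each step also preserves the isotopy class of $\sigma=Y-\alpha$. So an ambient isotopy returns $\sigma$ to its vertical position. Finally, slide the free end of $\alpha$ along $\partial P-\sigma$ to the center of $Q$.
\end{proof}

Fix this arc $\alpha$. Fix also a square $\delta\subseteq\mathrm{int}(\Sigma)$ centered at $p$, so small that $\alpha$ meets $\delta\times[0,1]$ only in an initial segment of its first stick.

Now let $G$ be a graph. Add a vertex at the midpoint of each edge, so that every edge of the subdivided graph joins an original vertex to a new one. We embed the subdivided graph in $W$ as follows.

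Choose disjoint closed intervals $J_v\subseteq(0,1)$, one for each original vertex $v$. In the interior of $J_v$ choose disjoint closed intervals $I_e$, one for each edge $e$ at $v$. Let $\alpha_e$ be the image of $\alpha$ under the vertical affine map of $P$ onto the layer $\Sigma\times I_e$. Place $v$ at the center of the box $B_v=\delta\times J_v$. The edge $e$ runs straight from $v$ to the point where $\alpha_e$ leaves $B_v$, and then follows $\alpha_e$ to its endpoint $(1,\frac12,z_e)$ on $Q$. Do the same for the new vertices in $P'$, using the reflection of $\alpha$, and let $(-1,\frac12,z'_e)$ be the point where $e$ reaches $Q'$. Complete $e$ by the three sticks in $B$ with successive endpoints
$$(-1,\tfrac12,z'_e),\qquad(-\tfrac12,z_e,z'_e),\qquad(\tfrac12,z_e,z_e),\qquad(1,\tfrac12,z_e).$$
The numbers $z_e$ are distinct, as are the numbers $z_e'$. Hence these paths are disjoint, and they form a braid in $B$. We obtain an embedding $\Gamma$ of $G$ in the interior of $W$. If $\alpha$ has $a$ sticks, then each edge of $G$ has at most $4a+6$ sticks.

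Let $M$ be a closed connected orientable 3-manifold. By the Re-embedding Lemma, $M$ contains a hyperbolic wedge of four circles. Fix a piecewise linear homeomorphism $\varphi$ from $W$ onto a regular neighborhood of this wedge, and use it to regard $W$ and $\Gamma$ as subsets of $M$. Then $Z=\mathrm{cl}(M-W)$ is excellent. Note that $\varphi$ does not depend on $G$.

Consider a non-empty subgraph $H$ of $\Gamma$ with no tree component. Deleting a vertex of degree one together with its edge does not change the exterior, so we assume that all degrees in $H$ are at least two. In the next two propositions, $k\geq2$ is the number of edges of $H$ in the subdivided graph.

It is convenient to spread out the vertices of $H$. For each vertex $v$ of $H$, replace $H\cap B_v$ by the union of the segments $\alpha_e\cap B_v$, for the edges $e$ of $H$ at $v$, and the shortest vertical segment containing their initial points. Do this in both $P$ and $P'$, and call the result $\widehat H$. Inside each box, $H$ and $\widehat H$ lie in one vertical half-plane, and $H$ is obtained by contracting the vertical segment within that half-plane. So $H$ and $\widehat H$ have homeomorphic exteriors.

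\begin{prop}\label{hyp}
$H$ is hyperbolic in $M$.
\end{prop}

\begin{proof}
Let $X$ be the exterior of $\widehat H\cap P$ in $P$. Cut $P$ along one level surface $\Sigma\times\{t\}$ between each two consecutive intervals $I_e$ with $e$ in $H$. Each piece contains exactly one arc $\alpha_e$ of $\widehat H$. After reparametrizing the height, the piece with its part of $\widehat H$ is $(P,Y^+)$ if $e$ is the lowest edge of $H$ at its vertex, $(P,Y^-)$ if $e$ is the highest, and $(P,Y)$ otherwise. By Lemma \ref{tripod}, we have cut $X$ into excellent manifolds.

Each cutting surface is $\Sigma$, or $\Sigma$ with a disk removed, so it has negative Euler characteristic. Its boundary curves on $\partial\Sigma\times[0,1]$ are homotopically non-trivial in $P$. Its remaining boundary curve, if there is one, is a meridian of $\sigma^\pm$. This curve does not separate the boundary of the piece, since $Y$ and $Y^\pm$ are trees with at least two ends on the connected surface $\partial P$. By the Gluing Lemma, $X$ is excellent. In the same way, the exterior $X'$ of $\widehat H\cap P'$ in $P'$ is excellent.

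Let $F=X\cap Q$, a disk with $k\geq 2$ holes. The exterior of the braid $\widehat H\cap B$ in $B$ is a product $F\times[-1,1]$. So the exterior of $\widehat H$ in $W$ is obtained by gluing $X$ to $X'$ along $F$. Every component of $\widehat H\cap P$ is a tree with at least two ends, all of them on $Q$. Hence the boundaries of the holes of $F$ do not separate $\partial X$, and $\partial Q$ separates $\partial X$ into two surfaces of positive genus. The same is true in $X'$. By the Gluing Lemma, the exterior of $\widehat H$ in $W$ is excellent.

Finally, we glue this manifold to $Z$ along the closed surface $\partial W$ and apply the Gluing Lemma once more.
\end{proof}

The volume estimate comes from sorting the strands of the braid by binary digits. A bound of the same order is known for a single knot given by a petal diagram; see \cite{EZ}.

\begin{prop}\label{vol}
The volume of $H$ is $O(k\log k)$, where the implied constant depends only on $M$.
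\end{prop}

\begin{proof}
We first isotope the braid $\widehat H\cap B$. Number its strands $0,\dots,k-1$ in order of increasing $z_e$. The braid is a path, parametrized by $x$, in the set $\Omega$ of configurations $(y_i,z_i)_{0\le i<k}$ in the open unit square which satisfy
$$i<j\ \text{ and }\ z_i=z_j\quad\Longrightarrow\quad y_i<y_j.$$
The set $\Omega$ is contractible: move each $y_i$ linearly to $\frac{i+1}{k+1}$, and then move each $z_i$ linearly to $\frac12$. So we may replace the braid by any other path in $\Omega$ with the same endpoints.

Write the numbers of the strands with $b=\lceil\log_2k\rceil$ binary digits. For $0\leq j\leq b$, define the $j$th order on the strands by comparing their first $j$ digits and breaking ties by their heights on $Q'$. The $0$th order is the order on $Q'$, and the $b$th order is the order on $Q$. Cut $B$ into slabs by planes $x=x_j$, where $-1=x_0<\dots<x_b=1$. For $0<j<b$, place the strands on the vertical line $x=x_j$, $y=\frac12$ in the $j$th order.

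In the $j$th slab take two vertical walls, each the product with $[0,1]$ of a two-stick path from $(x_{j-1},\frac12)$ to $(x_j,\frac12)$. Wall $0$ bends out to $y=\frac14$ in the middle of the slab, and wall $1$ bends out to $y=\frac34$. Run each strand along the wall named by its $j$th digit, with height an affine function of $x$. Two strands exchange heights in this slab only if they first differ in the $j$th digit, and then the smaller one is on wall $0$. So this braid is a path in $\Omega$, and we use it from now on.

Next we triangulate $M$ with $\widehat H$ as a subcomplex. Fix a linear triangulation of $P$ which is the same on $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$, and in which $Y$, $Q$, and the vertical midline of $Q$ are subcomplexes. The layers $\Sigma\times I_e$ with $e$ in $H$, and the gaps they leave, divide $P$ into $2k+1$ affine copies of itself. Using the fixed triangulation in each copy, we triangulate $P$ with $O(k)$ tetrahedra. We treat $P'$ in the same way.

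The union of $\partial B$, the squares $x=x_j$, and the walls cuts $B$ into $3b$ balls. Since the strands on a wall are disjoint and have two sticks each, this union has a linear triangulation with $O(k)$ triangles per slab which contains the strands and agrees with the triangulations of $Q$ and $Q'$. Coning off the boundaries of the balls, we obtain a triangulation of $W$ with $O(kb)$ tetrahedra.

Fix a triangulation of $Z$ which is linear on $\partial W$ and independent of $H$. It cuts each of our simplices on $\partial W$ into a bounded number of convex pieces. Triangulate these pieces, and extend the subdivision to both sides by coning in the adjacent simplices. In $W$ this multiplies the number of tetrahedra by a bounded factor, and in $Z$ it produces $O(kb)$ tetrahedra. After two barycentric subdivisions, the exterior of $\widehat H$ is a subcomplex with $O(kb)$ tetrahedra.

By the Gromov--Thurston theorem \cite[Chapter 6]{Th}, if a compact manifold with torus boundary has hyperbolic interior and is triangulated with $T$ tetrahedra, then its volume is at most $v_3T$, where $v_3$ is the volume of a regular ideal tetrahedron. We apply this to the exterior of $\widehat H$, doubled along its boundary components of genus greater than one if there are any.
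\end{proof}

By a {\bf stick} in a triangulated manifold we mean a straight segment in one of its simplices.

\begin{thm}\label{upper}
For every closed connected orientable triangulated 3-manifold $M$ there is a constant $C$ such that every graph has an embedding in $M$ with the following properties.
\begin{enumerate}
\item Every edge consists of at most $C$ sticks.
\item Every non-empty subgraph with no tree component is hyperbolic. In particular, so is every knot and every link in the embedded graph.
\item Every such subgraph with $k$ edges has volume at most $Ck\log(k+1)$.
\end{enumerate}
When $M=S^3$, the embedding can be taken to lie in $\mathbb R^3$, with Euclidean segments as sticks.
\end{thm}

\begin{proof}
Take the embedding $\varphi(\Gamma)$. Propositions \ref{hyp} and \ref{vol} give (2) and (3). There is a fixed triangulation of $W$ each of whose simplices is mapped linearly by $\varphi$ into a simplex of $M$. A segment meets each simplex in a connected set, so $\varphi$ takes each stick of $\Gamma$ to a path with a bounded number of sticks. This gives (1). When $M=S^3$, we choose $\varphi$ to be a piecewise linear embedding into $\mathbb R^3$.
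\end{proof}

The restriction in (2) is necessary, since a tree component gives the exterior a boundary sphere.

\bigskip

We now show that (3) is nearly optimal, even for knots and with no restriction on the sticks. From here on, knots are oriented and lie in $S^3$, and linking numbers are taken in $\F=\Z/2$. We use the basic theory of finite type invariants as presented in \cite{CDM}.

\begin{definition}
Extend a knot invariant $v$ with values in an abelian group to singular knots by taking the alternating sum over all resolutions of the double points. We say $v$ has {\bf order at most $m$} if it vanishes on singular knots with more than $m$ double points. Its value on a singular knot with $m$ double points then depends only on the chord diagram, and this function of chord diagrams is the {\bf weight system} of $v$.
\end{definition}

For invariants with values in a commutative ring, the order of a product is at most the sum of the orders.

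Let $v$ be an $\F$-valued invariant of order at most $m\geq1$, with weight system $w$. We view a perfect matching $\mu$ of $\{1,\dots,2m\}$ as a chord diagram. Given disjoint triangles $\gamma_1,\dots,\gamma_{2m}$ in $K_n$, choose an edge $p_iq_i$ of each $\gamma_i$. The triangles together with the edges $q_ip_{i+1}$ (subscripts mod $2m$) form a {\bf necklace}. It contains $2^{2m}$ {\bf long cycles}, which pass through $\gamma_1,\dots,\gamma_{2m}$ in order, taking either of the two routes from $p_i$ to $q_i$. For $v=a_2$ mod $2$, the next lemma is due to Foisy \cite{Fo} and to Taniyama and Yasuhara \cite{TY}.

\begin{lemma}\label{necklace}
In any embedding of a necklace, the sum of $v$ over the long cycles equals
$$\sum_\mu w(\mu)\prod_{\{a,b\}\in\mu}\lk(\gamma_a,\gamma_b).$$
\end{lemma}

\begin{proof}
Consider singular embeddings $f$ of the necklace with $j\geq0$ transverse double points in the interiors of edges. Let $S(f)$ be the sum of $v$ over all long cycles and all resolutions of $f$. A long cycle contributes zero unless it contains both branches of every double point. Call $f$ regular if its double points join $2j$ distinct triangles in pairs. In that case they define a partial matching $\nu$, and we put
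$$\Phi(f)=\sum_{\mu\supseteq\nu}w(\mu)\prod_{\{a,b\}\in\mu-\nu}\lk(\gamma_a,\gamma_b).$$
If $f$ is not regular, put $\Phi(f)=0$. We prove that $S=\Phi$ by downward induction on $j$. Both vanish for $j>m$, so let $j\leq m$.

If $f_+$ and $f_-$ differ by a crossing change through $f_\times$, then $S(f_+)+S(f_-)=S(f_\times)$. The function $\Phi$ obeys the same rule. Indeed, $f_\times$ is regular exactly when $f_\pm$ are regular and the crossing is between two different unmatched triangles. In that case the linking number of these triangles changes by $1$, and in all other cases $\Phi(f_+)=\Phi(f_-)$. So by induction, $S+\Phi$ is unchanged by crossing changes of singular embeddings with $j$ double points.

Suppose some $\gamma_i$ carries no double point. By crossing changes and isotopy we can move the edge $p_iq_i$ next to the rest of $\gamma_i$, so that $\gamma_i$ bounds a disk whose interior misses the necklace. Then the long cycles cancel in pairs and all linking numbers with $\gamma_i$ vanish, so $S=\Phi=0$.

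Otherwise all $2m$ triangles carry double points, which forces $j=m$ and $f$ to be regular. Exactly one long cycle contains all branches of the double points, and its chord diagram is $\nu$. So $S(f)=w(\nu)=\Phi(f)$.
\end{proof}

For a set $U$ of vertices of a complete graph, let $Z_1(U)$ be the space of mod $2$ one-cycles in the complete graph on $U$. It is spanned by triangles.

\begin{lemma}\label{pair}
Let $\gamma_1,\dots,\gamma_t$ be closed curves in the complement of an embedded $K_{30t+6}$. Then there are disjoint vertex sets $U$, $U'$ and cycles $c\in Z_1(U)$, $c'\in Z_1(U')$ such that $\lk(c,c')=1$ and $\lk(c,\gamma_i)=\lk(c',\gamma_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
For a cycle $c$, let $\theta(c)=(\lk(c,\gamma_i))_i\in\F^t$. Choose disjoint vertex sets $U_1,\dots,U_{10}$ successively, as follows. If $U$ is the set of vertices not yet chosen, then $\theta(Z_1(U))$ is spanned by the images of at most $t$ triangles. Let $U_j$ be the set of their vertices.

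At least six vertices remain. Consider a $K_6$ on six of them, and fix one of its vertices $o$. Let $e_1,\dots,e_{10}$ be its edges not containing $o$, and let $T_j$ be the triangle spanned by $o$ and $e_j$. By construction, there is a cycle $c_{e_j}\in Z_1(U_j)$ with $\theta(c_{e_j})=\theta(T_j)$. Put $c_e=0$ for the edges $e$ containing $o$. For a triangle $T$ of the $K_6$, put
$$T^*=T+\sum_{e\subseteq T}c_e.$$
Since $T=\sum_{e_j\subseteq T}T_j$, we have $\theta(T^*)=0$. If $T$ and $T'$ are disjoint, then $T^*$ and $T'^*$ are supported on disjoint vertex sets.

Now expand the sum of $\lk(T^*,T'^*)$ over the ten pairs of disjoint triangles. The terms $\lk(T,T')$ sum to $1$ by the theorem of Conway and Gordon \cite{CG}. For a fixed edge $e$, the terms $\lk(c_e,T')$ sum to $0$, because the four triangles disjoint from $e$ sum to zero. Each term $\lk(c_e,c_{e'})$, with $e$ and $e'$ disjoint, occurs twice. So the total is $1$, and some pair $T^*$, $T'^*$ has the required properties.
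\end{proof}

For the volume bound, it is essential that the number of vertices in the next proposition is linear in $m$.

\begin{prop}\label{linear}
Let $v$ be a non-zero $\F$-valued invariant of order at most $m\geq1$. If $n\geq66m$, then every embedding of $K_n$ contains an oriented cycle on which $v=1$.
\end{prop}

\begin{proof}
If $v$ is constant there is nothing to prove. Otherwise, after decreasing $m$, we may assume that $w(\mu_0)=1$ for some matching $\mu_0=\{\{a_1,b_1\},\dots,\{a_m,b_m\}\}$. For $0\leq i\leq m$ and disjoint mod $2$ cycles $\gamma_{a_1},\gamma_{b_1},\dots,\gamma_{a_i},\gamma_{b_i}$, put
$$\Phi_i=\sum_\nu w\bigl(\nu\cup\{\{a_j,b_j\}:j>i\}\bigr)\prod_{\{a,b\}\in\nu}\lk(\gamma_a,\gamma_b),$$
where $\nu$ runs over the perfect matchings of $\{a_1,b_1,\dots,a_i,b_i\}$. We find disjoint triangles with $\Phi_i=1$ by induction on $i$, starting from $\Phi_0=w(\mu_0)=1$.

Suppose we have them for some $i<m$. They use $6i$ vertices, so at least $60i+6$ vertices remain. Apply Lemma \ref{pair} to these vertices and our $2i$ triangles, and take $c$ and $c'$ as the next two cycles. Only matchings which pair $c$ with $c'$ contribute to $\Phi_{i+1}$, so $\Phi_{i+1}=\Phi_i=1$. Now $\Phi_{i+1}$ is a bilinear function of $(c,c')\in Z_1(U)\times Z_1(U')$, and these spaces are spanned by triangles. Hence we can replace $c$ and $c'$ by triangles and still have $\Phi_{i+1}=1$.

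When $i=m$, join the triangles into a necklace. By Lemma \ref{necklace}, the sum of $v$ over its long cycles is $\Phi_m=1$.
\end{proof}

We will apply Proposition \ref{linear} to invariants extracted from quantum invariants. For a partition $\lambda$ with at most $N$ rows, let $\pi_\lambda\subseteq(\mathbb C^N)^{\otimes|\lambda|}$ be the irreducible representation of $\mathfrak{gl}_N$ with highest weight $\lambda$. Let $J_{N,\lambda}(K)$ be the quantum $\mathfrak{sl}_N$ invariant of the zero-framed knot $K$ colored by $\pi_\lambda$, divided by its value on the unknot. We use the following facts.

\smallskip
(Q1) $J_{N,\lambda}(K)$ lies in $\Z[q^{\pm1}]$ \cite{Le}. It equals $1$ at $q=1$, and it is multiplicative under connected sum.

(Q2) Put $q=1+h$. The coefficient of $h^j$ in $J_{N,\lambda}$ has order at most $j$. Let $D$ be a Jacobi diagram of degree $j\geq2$ on the circle which is {\bf connected}, meaning that it stays connected when the circle is removed. Then the weight system of this coefficient takes on $D$ the value $W_{N,\lambda}(D)$, the scalar by which the central element of $U(\mathfrak{gl}_N)$ defined by $D$ and the trace form acts on $\pi_\lambda$ \cite[Chapters 6 and 11]{CDM}. On such diagrams $\mathfrak{gl}_N$ and $\mathfrak{sl}_N$ give the same value, and no framing correction is needed.
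\smallskip

Fix an integer $s\geq2$, and put
$$d=s^2+5s,\qquad R=2^s.$$
Let $\Lambda$ be the finite set of pairs $(N,\lambda)$ as above with $d\leq N\leq2d$ and $|\lambda|\leq3d^3$. The independence argument in the next lemma follows the method of Chmutov and Duzhin \cite{CD} and Dasbach \cite{Da}.

\begin{lemma}\label{rank}
There are connected Jacobi diagrams $D_1,\dots,D_R$ of degree $d$ such that the matrix $\bigl(W_{N,\lambda}(D_i)\bigr)$, with $(N,\lambda)\in\Lambda$, has rank $R$. Its entries have absolute value at most $(12d^4)^{2d}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the graph of a prism over a $2s$-gon. It is trivalent, planar, and 3-connected, with $4s$ vertices and $f=2s+2$ faces. Let $u=s^2+3s$, which is even. Consider the diagrams $D$ obtained by attaching $u$ legs to edges of $\Pi$ and joining them to the circle in any order. They are connected and have degree $2s+u=d$.

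Evaluating on a highest weight vector shows that $W_{N,\lambda}(D)$ is a polynomial in $\lambda_1,\dots,\lambda_N$ of degree at most $u$. Its part of degree $u$ is obtained by inserting the matrix $x=\mathrm{diag}(\lambda_1,\dots,\lambda_N)$ at every leg. The tensor at a trivalent vertex is $\mathrm{tr}(abc)-\mathrm{tr}(acb)$, and the matrix units satisfy $[x,E_{ij}]=(\lambda_i-\lambda_j)E_{ij}$. So the part of degree $u$ is a signed sum, over the choices of cyclic orders at the vertices of $\Pi$, of the expressions
$$\sum_{\ell}\ \prod_{\text{legs}}\bigl(\lambda_{\ell(\text{left})}-\lambda_{\ell(\text{right})}\bigr).$$
Here $\ell$ runs over the labelings by $1,\dots,N$ of the faces of the resulting ribbon graph, and left and right are the faces beside the edge carrying the leg, for a fixed orientation of that edge. Each such expression is a homogeneous polynomial in the power sums $p_j=\sum_i\lambda_i^j$, $0\leq j\leq u$, whose degree is the number of faces. The whole sum is therefore given by a polynomial $F_D(p_0,\dots,p_u)$ of degree at most $f$ which does not depend on $N$.

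By Whitney's theorem, exactly two choices of cyclic orders have $f$ faces, and they are mirror images. They contribute equally, since $4s$ and $u$ are even. Give the faces of $\Pi$ variables $y_1,\dots,y_f$, and let $g_D=\prod_{\text{legs}}(y_{\text{left}}-y_{\text{right}})$. Then the part of $F_D$ of degree $f$ is the image of $\pm2g_D$ under the linear map
$$y_1^{j_1}\cdots y_f^{j_f}\longmapsto p_{j_1}\cdots p_{j_f}.$$
This map is injective on symmetric polynomials.

Since the dual graph of $\Pi$ is connected, the $g_D$ span all homogeneous polynomials of degree $u$ in the differences $y_i-y_j$. The symmetric polynomials in these differences form a polynomial ring with generators of degrees $2,3,\dots,f$. As $u=4+6+\dots+f$, each of the $2^s$ subsets of $\{4,6,\dots,f\}$ gives a monomial of degree $u$ in these generators, after multiplying by a power of the generator of degree $2$. Hence we can choose $D_1,\dots,D_R$ so that the $F_{D_i}$ are linearly independent.

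Suppose that $\sum a_iW_{N,\lambda}(D_i)=0$ on $\Lambda$. For each $N$ from $d$ to $2d$, the set $\Lambda$ contains all $\lambda$ for which $\lambda_1-\lambda_2,\dots,\lambda_{N-1}-\lambda_N,\lambda_N$ lie in $\{0,\dots,d\}$. Since $u\leq d$, the sum vanishes identically in $\lambda$. Since $N\geq u$, the power sums $p_1,\dots,p_u$ are algebraically independent, so $\sum a_iF_{D_i}$ vanishes when we set $p_0=N$. This holds for $d+1>f$ values of $N$. Thus $\sum a_iF_{D_i}=0$, and all $a_i$ are zero.

Finally, the STU relation writes $D_i$ as a signed sum of at most $2^{2d}$ chord diagrams. Each of these acts on $\pi_\lambda$ as a sum of $N^{2d}$ products of $2d$ matrix units, and each matrix unit acts with norm at most $|\lambda|$. So the entries are at most $(2\cdot2d\cdot3d^3)^{2d}$ in absolute value.
\end{proof}

Let $\beta$ be the least integer with $2^{\beta/2}\geq R\,(12d^4)^{2d}$. Then $\beta=O(d\log d)$. Let $\mathcal R=\Z[h]/(2^\beta,h^{d+1})$, and define
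$$\psi(K)=\bigl(J_{N,\lambda}(K)\bigr)_{(N,\lambda)\in\Lambda}\ \in\ (1+h\mathcal R)^\Lambda.$$
The next two propositions count the values of $\psi$ on an embedded complete graph and on knots of small volume.

\begin{prop}\label{many}
If $n\geq33Rd$, then $\psi$ takes at least $2^{R/2}$ values on the oriented cycles of any embedding of $K_n$.
\end{prop}

\begin{proof}
Let $A$ be the set of values of $\psi$ on all knots. By (Q1), it is a submonoid of a finite abelian group, and hence is a group.

Write $\log J_{N,\lambda}=\sum_{j\geq1}c_jh^j$ over $\mathbb Q$. Then $c_j$ is the coefficient of $h^j$ in $J_{N,\lambda}$ plus a combination of products of lower coefficients of total degree $j$. So $c_j$ has order at most $j$. Connected diagrams are primitive, so the weight systems of these products vanish on them. Hence the weight system of $c_d$ takes the value $W_{N,\lambda}(D_i)$ on $D_i$.

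Exponentiating gives two consequences. First, the alternating product of $J_{N,\lambda}$ over the resolutions of a singular knot with $d+1$ double points is $1$ mod $h^{d+1}$. Thus $\psi$, as an invariant with values in the group $A$, has order at most $d$. Second, write $D_i$ as an integer combination of chord diagrams, represent these by singular knots, and resolve them to get a formal sum of knots $\sum_K n_KK$. Then for all $(N,\lambda)\in\Lambda$,
$$\prod_K J_{N,\lambda}(K)^{n_K}\equiv1+W_{N,\lambda}(D_i)h^d\pmod{h^{d+1}}.$$
So the matrix of Lemma \ref{rank} has integer entries, and $A$ contains a copy of the subgroup of $(\Z/2^\beta)^\Lambda$ generated by the $R$ vectors $(W_{N,\lambda}(D_i))_{(N,\lambda)}$.

That matrix has a non-singular $R\times R$ submatrix, whose determinant is at most $2^{\beta R/2}$ in absolute value by the choice of $\beta$. Hence at most $R/2$ diagonal entries of its Smith normal form are divisible by $2^\beta$. It follows that a quotient of a subgroup of $A$ is a sum of at least $R/2$ non-trivial cyclic $2$-groups. Since $A$ is finite abelian, there is a surjective homomorphism $A\to\F^{R/2}$.

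Composing it with $\psi$, we get $\F$-valued invariants $v_1,\dots,v_{R/2}$ of order at most $d$ which jointly take every value $\epsilon\in\F^{R/2}$. For each $\epsilon$, the invariant $\prod_i(1+v_i+\epsilon_i)$ is non-zero and has order at most $Rd/2$. By Proposition \ref{linear}, it equals $1$ on some oriented cycle of the embedding. On this cycle $v_i=\epsilon_i$ for all $i$.
\end{proof}

For knots of small volume we use the periodicity of quantum invariants under Dehn filling. Periodicity under twisting was used by Lackenby \cite{La} to study Fox's congruence classes. We need the following three results.

\smallskip
(JT) There is a constant $C_0$ such that the exterior of any hyperbolic knot of volume at most $V$ is obtained by Dehn filling some (possibly none) of the boundary tori of a compact manifold triangulated with at most $C_0V$ tetrahedra. This is due to J\o rgensen and Thurston; see \cite{KR} for a proof.

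(RT) For each integer $\ell>N$ there is a modular category whose simple objects correspond to the $\mathfrak{sl}_N$-representations $\pi_\lambda$ with $\lambda_1-\lambda_N\leq\ell-N$, and whose twists are roots of unity of order dividing $2N\ell$. Its Reshetikhin--Turaev invariant $\tau$ satisfies
$$\tau(S^3,K_\lambda)/\tau(S^3)=d_\lambda\,J_{N,\lambda}(K)\big|_{q=e^{2\pi i/\ell}}$$
for a zero-framed knot $K$ colored by $\lambda$, where $d_\lambda\neq0$ is the quantum dimension. The vector space of the torus has a basis $e_\lambda$ indexed by the simple objects, and carries a projective representation $\rho$ of $SL_2(\Z)$. To a compact oriented manifold $X$ bounded by parametrized tori there is associated a multilinear form $\tau_X$ with the following property. If $X$ is filled with solid tori using gluing matrices $g_0,\dots,g_t\in SL_2(\Z)$, and their framed cores are colored by $\lambda^{(0)},\dots,\lambda^{(t)}$, then the invariant of the result is
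$$\kappa\cdot\tau_X\bigl(\rho(g_0)e_{\lambda^{(0)}},\dots,\rho(g_t)e_{\lambda^{(t)}}\bigr),$$
where $\kappa\neq0$ does not depend on the colors. A core with the trivial color may be erased. See \cite[Chapters 3 and 4]{BK} and \cite[Chapter IV]{Tu}.

(NS) If the orders of the twists of a modular category divide $L$, then its projective representation of $SL_2(\Z)$ factors through $SL_2(\Z/L)$. This is the congruence theorem of Ng and Schauenburg \cite{NS}.

\begin{prop}\label{few}
There is an absolute constant $C_1$ such that for every $V\geq2$, the invariant $\psi$ takes at most
$$\exp\bigl(C_1V(\log V+d\log d)\bigr)$$
values on the set consisting of the unknot, the torus knots, and the hyperbolic knots of volume at most $V$.
\end{prop}

\begin{proof}
Let $a$ be the least integer with $2^a\geq4d^3$, and put
$$b=\beta+d,\qquad L=2^{a+b+1}(2d)!\,.$$
Then $\log L=O(d\log d)$.

The exteriors of the unknot and the torus knots are Dehn fillings of the product of a pair of pants with a circle. So by (JT), the exterior of every knot $K$ in our set is a Dehn filling of a manifold $X$ with at most $T$ tetrahedra, where $T=O(V)$. Counting face pairings shows that there are $\exp(O(T\log T))$ possibilities for $X$, together with its orientation and the choice of the boundary torus which surrounds $K$. For each possibility, fix parametrizations of the boundary tori, of which there are at most $4T$.

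The pair $(S^3,K)$ is obtained by filling all of $\partial X$, using matrices $g_0,\dots,g_t$. We choose $g_0$ so that the core of its solid torus is $K$, with its orientation and the zero framing. There are at most $L^{16T}$ possibilities for these matrices mod $L$. Hence it suffices to prove that $\psi(K)=\psi(K')$ whenever $K$ and $K'$ come from the same $X$ by matrices $g_i\equiv g_i'$ mod $L$.

Fix $(N,\lambda)\in\Lambda$, and let $\ell=2^j$ with $a<j\leq a+b$. Then $\lambda_1\leq3d^3\leq\ell-N$, and $2N\ell$ divides $L$. By (NS), each $\rho(g_i')$ is a non-zero multiple of $\rho(g_i)$. Give the cores other than the knot the trivial color. By (RT), the invariants of $(S^3,K)$ and $(S^3,K')$ differ by a non-zero factor which does not depend on the color of the knot. Giving the knot the trivial color shows that this factor is $1$. Therefore $J_{N,\lambda}(K)$ and $J_{N,\lambda}(K')$ agree at $q=e^{2\pi i/2^j}$.

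Their difference lies in $\Z[q^{\pm1}]$, so it is divisible there by the product of the $2^j$th cyclotomic polynomials for $a<j\leq a+b$. This product is
$$\frac{q^{2^{a+b}}-1}{q^{2^a}-1}=\sum_{i\geq1}\binom{2^b}{i}\bigl(q^{2^a}-1\bigr)^{i-1}.$$
The terms with $i>d+1$ are divisible by $h^{d+1}$. For $i\leq d+1$, the identity $i\binom{2^b}{i}=2^b\binom{2^b-1}{i-1}$ shows that the binomial coefficient is divisible by $2^{b-d}=2^\beta$. So the product is zero in $\mathcal R$, and $\psi(K)=\psi(K')$.
\end{proof}

In the following theorem, composite knots count as satellites.

\begin{thm}\label{lower}
For all sufficiently large $n$, every embedding of $K_n$ in $S^3$ contains either a satellite knot or a hyperbolic knot of volume at least $n/(\log n)^5$.
\end{thm}

\begin{proof}
Let $s$ be the largest integer with $33\cdot2^s(s^2+5s)\leq n$. Then $d=O((\log n)^2)$, and by maximality $R\geq cn/(\log n)^2$ for an absolute constant $c>0$. Put $V=n/(\log n)^5$, and suppose that some embedding of $K_n$ contains no satellite knot and no hyperbolic knot of volume at least $V$. By \cite{Th2}, each of its cycles is unknotted, a torus knot, or hyperbolic. Propositions \ref{many} and \ref{few} then give
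$$\frac{c\log2}{2}\cdot\frac{n}{(\log n)^2}\ \leq\ C_1V(\log V+d\log d)\ =\ O\!\left(\frac{n\log\log n}{(\log n)^3}\right).$$
This is impossible for large $n$.
\end{proof}

Let $\mathcal V(n)$ be the infimum, over the embeddings of $K_n$ in $S^3$ whose non-trivial knots are all hyperbolic, of the largest volume of such a knot. A cycle of $K_n$ has at most $n$ edges, so for large $n$ Theorems \ref{upper} and \ref{lower} give
$$\frac{n}{(\log n)^5}\ \leq\ \mathcal V(n)\ \leq\ Cn\log(n+1).$$
We have not determined the correct power of $\log n$. Nor have we determined the least number of sticks per edge for which Theorem \ref{upper} holds in $\mathbb R^3$. It is at least three, because a polygon with at most six sticks is an unknot or a trefoil.

\bigskip

\end{document}
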